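# Magnetoconductivity of a rotating pion gas: exact sign rules and a sharp bound on the reversal velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically when a magnetic field $B$ lowers, and when it raises, the longitudinal conductivity of a pion gas in a cylinder of radius $R$ rotating about the field direction with angular velocity $\Omega$. We use the relaxation time approximation, with full Bose statistics and all transverse levels. At every radius, $\pi^-$ never reaches its condensation threshold for chemical potential $\mu\ge0$, and the static conductivity decreases strictly with $B$. For $\mu>0$, any rotation makes the weak-field response positive, and a slowly rotating gas is re-entrant: its conductivity rises, falls and rises again. For a wide cylinder we prove that the magnetoconductivity changes sign at exactly one angular velocity $\Omega_\times$, and that $\Omega_\times<1/(m_\pi R^2)$ for all fields, all temperatures and all $0\le\mu<m_\pi$. The constant is optimal. We also obtain the weak- and strong-field forms of $\Omega_\times$, and the weak-field law for thermal and thermoelectric transport.

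## I. INTRODUCTION

Non-central heavy-ion collisions produce a strong magnetic field [1] and a large vorticity [2] along the same axis. Rotation then acts on the Landau levels like a chemical potential [3], and Liu and Zahed proposed that it can condense charged pions [4]. A uniformly magnetized rotating system contains a radial electric field in the corotating frame, whose thermodynamic role was analyzed in Ref. [5]. Bai and He showed that the quasi-one-dimensional kinematics prevents true long-range order at nonzero temperature [6]. Siri and Sadooghi found, in the nonrelativistic lowest-Landau-level approximation, that rotation pushes the gas toward paramagnetism [7].

Transport in this system was studied by Kumar, Gaur and Chandra [8], who imposed a Dirichlet wall and summed the modes numerically. At $R=50\ \mathrm{GeV}^{-1}$ they found that the field suppresses transport in a static gas and enhances it beyond some angular velocity. They also found no $\pi^-$ condensation for the parameters they could reach. Their work does not give a law for the reversal, and it does not decide whether these observations hold outside the sampled window.

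Here we answer these questions analytically. One ingredient is that the heat trace of the magnetic Dirichlet Laplacian on a disk decreases with the field. The diamagnetic inequality [9] only compares with zero field. Monotonicity is known for a harmonic potential and fails for general potentials [10], and we have not found the result for the disk in the literature.

Section II sets up the spectrum, and Sec. III bounds the condensation thresholds. Section IV derives the transport results, which are collected and compared with Ref. [8] in Sec. V. Section VI concludes.

## II. SPECTRA AND DISTRIBUTION FUNCTIONS

Let $m=m_\pi$, $\beta=1/T$, $b=eB\ge0$ and $\Omega\ge0$, and write

$$v=\Omega R,\qquad N=\tfrac12bR^2,\qquad M_0=\sqrt{m^2+b},\qquad A=\pi R^2 .$$

The transverse motion is governed by

$$H_b=-\nabla^2-bL+\tfrac14b^2\rho^2,\qquad L=-i\partial_\phi ,$$

with Dirichlet conditions at $\rho=R$. In the sector $L=l$ it reduces to $-\rho^{-1}\partial_\rho\rho\,\partial_\rho+W^2$, where $W=l/\rho-b\rho/2$. Its eigenvalues $\lambda_{lk}$ are those obtained from Kummer functions in Ref. [8]. A pion of charge $jq$, $j=\pm1$, and longitudinal momentum $p$ has

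$$\varepsilon=\sqrt{m^2+p^2+\lambda_{lk}},\qquad E_j=\varepsilon-j\Omega l,\qquad f_j=f(E_j-j\mu),\tag{1}$$

where $f(a)=1/(e^{\beta a}-1)$. The phase-space measure is $\int d\chi=A^{-1}\sum_{l,k}\int dp/2\pi$. We call the gas normal when $E_j-j\mu>0$ for all modes.

The transport coefficients will be expressed through

$$Z_t(b,\theta)=\mathrm{Tr}\,e^{-tH_b+\theta L}.$$

Completing the square, as in Larmor's theorem, gives

$$tH_b-\theta L=tH_{b+\theta/t}-\Big(\frac{\theta b}{2}+\frac{\theta^2}{4t}\Big)\rho^2 .$$

The Feynman–Kac–Itô formula [11] therefore yields

$$Z_t(b,\theta)=\int_{|\mathbf x|<R}\frac{d^2x}{4\pi t}\;\mathbb E\Big[\mathbf 1_D\,\cos\big((b+\theta/t)\mathcal A\big)\,e^{(\theta b/2+\theta^2/4t)\,\overline{\rho^2}}\Big].\tag{2}$$

The average is over Brownian loops of duration $t$ based at $\mathbf x$. The factor $\mathbf 1_D$ keeps the loops that stay in the disk, $\mathcal A$ is the signed area, and $\overline{\rho^2}$ is the time average of $\rho^2$ on the loop. Without the wall, Lévy's formula gives $\mathbb E\cos(b\mathcal A)=bt/\sinh bt$. In particular, $\mathcal A/t$ has finite moments of all orders.

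## III. CONDENSATION CONSTRAINTS

For a real radial function $\psi\not\equiv0$ with $\psi(R)=0$, and for each choice of $Y$ below, integration by parts gives

$$0<\int(\psi'-Y\psi)^2\rho\,d\rho=\int\Big[\psi'^2+Y^2\psi^2+\frac{(\rho Y)'}{\rho}\psi^2\Big]\rho\,d\rho .$$

We choose

- $Y=-b\rho/2$ for $l<0$;
- $Y=W$ for $0\le l\le N$;
- $Y=W-W(R)$ for $l>N$.

Let $d_l$ be the distance from $l$ to the interval $[0,N]$. In all three cases $W^2\ge Y^2+d_l^2/R^2$ and $-(\rho Y)'/\rho\ge b$. Hence

$$\lambda_{lk}>b+d_l^2/R^2 .$$

Now use $-d_l\le l\le N+d_l$ and the inequality $\sqrt{M_0^2+z^2}-vz\ge M_0\sqrt{1-v^2}$. For every mode, and all $b$, $R$ and $v\le1$, we obtain

$$E_->M_0\sqrt{1-v^2},\qquad E_+>M_0\sqrt{1-v^2}-\tfrac12b\,\Omega R^2 .\tag{3}$$

Thus $\pi^-$ never reaches threshold for $\mu\ge0$, even at the causal limit. At $b=0$, Eq. (3) reproduces the known positivity of corotating energies [12].

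For a bound in the other direction, set $y=b\rho^2/2$ and take the trial function $\psi=y^{l/2}e^{-y/2}(N-y)$ with $0\le l<N-1$. Then

$$\lambda_{l1}-b\le\frac{2b\int_0^Ny^{l+1}e^{-y}dy}{\int_0^N(N-y)^2y^le^{-y}dy}\le\frac{2b(l+1)}{(N-l-1)^2}.$$

The last step applies Jensen's inequality to the convex function $(N-y)_+^2$. With $l=\lfloor N-N^{2/3}\rfloor$, the $\pi^+$ threshold $\mu_c=\min E_+$ obeys

$$\mu_c\le M_0\big[1+O(N^{-1/3})\big]-\Omega N\big[1-O(N^{-1/3})\big].\tag{4}$$

Likewise, $l=0$ gives $\min E_-\le M_0[1+O(N^{-2})]$. Both bounds in Eq. (3) are therefore sharp as $N\to\infty$ and $v\to0$. Equation (4) also shows that $\mu_c\to-\infty$ as $b\to\infty$, for every fixed $R$ and $\Omega>0$.

## IV. TRANSPORT COEFFICIENTS

From now on $v<1$, the gas is normal, and $0\le\mu<m$ unless stated otherwise. As in Ref. [8], the relaxation time $\tau$ does not depend on $B$ or $\Omega$.

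### A. Electrical conductivity at finite radius

The longitudinal velocity is $\partial E_j/\partial p=p/\varepsilon$. An electric field $\mathcal E$ along the axis produces $\delta f_j=jq\tau\mathcal E\beta(p/\varepsilon)f_j(1+f_j)$, so

$$\sigma=\sigma_++\sigma_-,\qquad \sigma_j=q^2\tau\beta\int d\chi\,\frac{p^2}{\varepsilon^2}f_j(1+f_j).\tag{5}$$

Reference [8] has $p^2/(\varepsilon E_j)$ in place of $p^2/\varepsilon^2$. We call that version $\tilde\sigma$. The two agree at $\Omega=0$. We regard Eq. (5) as primary, because $E_j$ includes the corotating electrostatic potential, but we treat both. **Everything in this subsection holds for both $\sigma$ and $\tilde\sigma$.**

Expand $f_j(1+f_j)=\sum_{n\ge1}ne^{-n\beta(E_j-j\mu)}$, and use

$$\frac{e^{-n\beta\varepsilon}}{\varepsilon}=\int_{n\beta}^\infty ds\,e^{-s\varepsilon},\qquad \frac{e^{-s\varepsilon}}{\varepsilon}=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\,e^{-t\varepsilon^2-s^2/4t}.$$

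For $\tilde\sigma$, the first identity is used with $E_j$ in place of $\varepsilon$. The $p$ integral is Gaussian, and

$$\sigma_j=\frac1A\sum_{n\ge1}e^{nj\beta\mu}\int d\mathcal M_n\,Z_t(b,j\vartheta\Omega),\qquad d\mathcal M_n=q^2\tau\beta n\,\frac{e^{-m^2t-s^2/4t}}{4\pi t^2}\,ds\,dt .\tag{6}$$

Here $s>n\beta$ and $t>0$, with $\vartheta=n\beta$ for $\sigma$ and $\vartheta=s$ for $\tilde\sigma$. The measure is positive and independent of $b$ and $\Omega$.

**Monotonicity of the heat trace.** We now prove

$$\partial_bZ_t(b,\theta)<0\qquad\text{for all }b>0,\ t>0,\ \theta\le0 .\tag{7}$$

Without the wall, the radial heat kernel in the sector $l$ is

$$\mathcal K_l(\rho,\rho')=\frac{b\,e^{btl}}{2\sinh bt}\;e^{-\frac b4(\rho^2+\rho'^2)\coth bt}\;I_{|l|}\Big(\frac{b\rho\rho'}{2\sinh bt}\Big).$$

The diagonal of the Dirichlet kernel is $w_{|l|}(\rho)\,\mathcal K_l(\rho,\rho)$. Here $w_{|l|}>0$ is the probability that the corresponding radial loop stays below $R$.

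We first show that $w_l$ is nonincreasing for $l\ge0$. Sample the loop at equally spaced times. The intermediate radii have a joint density proportional to $\prod_iI_l(c\rho_i\rho_{i+1})$, with $c>0$, times one-variable factors that do not depend on $l$.

The function $\ln I_l(e^y)$ is convex, because $I_l$ has nonnegative Taylor coefficients. The logarithm of the density therefore has nonnegative mixed second derivatives. For such densities, the FKG inequality [13] states that an increasing and a decreasing function have nonpositive covariance.

Raising $l$ by one multiplies the density by $\prod_i(I_{l+1}/I_l)(c\rho_i\rho_{i+1})$. This factor is increasing in every $\rho_i$, since $I_{l+1}/I_l$ is increasing on $(0,\infty)$ [14]. The indicator of the event that all $\rho_i<R$ is decreasing, so its probability cannot grow. Refining the time grid gives $w_{l+1}\le w_l$.

Moreover, $w_l\to0$ as $l\to\infty$. Indeed, the centrifugal term suppresses the Dirichlet kernel by at least $e^{-tl^2/R^2}$, whereas $I_l(z)\ge(z/2)^l/l!$.

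Next, $-\partial_bH_b=L-y$ with $y=b\rho^2/2$. Put $\gamma=bt+\theta$ and $z=y/\sinh bt$, and pair $l$ with $-l$. Then $\partial_bZ_t$ is the integral over $\rho$, with a positive weight, of $\sum_{l\ge0}c_lw_l$, where

$$c_0=-yI_0(z),\qquad c_l=2I_l(z)\,[\,l\sinh\gamma l-y\cosh\gamma l\,]\quad(l\ge1).$$

If $\gamma\le0$, every $c_l$ is negative. If $0<\gamma\le bt$, then $l\tanh\gamma l$ is increasing, so $c_l$ changes sign once, from negative to positive. Let $l_0$ be the first index with $c_{l_0}>0$. The Bessel generating function gives

$$\sum_{l\ge0}c_l=(z\sinh\gamma-y)\,e^{z\cosh\gamma}\le0 .$$

Therefore

$$\sum_lc_lw_l=\sum_lc_l(w_l-w_{l_0})+w_{l_0}\sum_lc_l<0 .$$

Each term in the first sum on the right is nonpositive, and those with large $l$ are strictly negative. This proves Eq. (7). With Eq. (6), it gives for all $b>0$

$$\partial_b\sigma_-<0\quad(\text{any }\Omega\ge0),\qquad\qquad\partial_b\sigma<0\quad(\Omega=0).\tag{8}$$

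**Weak field.** At $b=0$ the spectrum is even in $l$, so

$$\partial_bZ_t(0,\theta)=2t\sum_{l>0,\,k}l\sinh(\theta l)\,e^{-t\lambda_{lk}} .$$

This is odd in $\theta$ and positive for $\theta>0$. Hence

$$\partial_b\sigma\big|_{b=0}=\frac2A\sum_n\sinh(n\beta\mu)\int d\mathcal M_n\,\partial_bZ_t(0,\vartheta\Omega)>0\qquad(\mu>0,\ \Omega>0).\tag{9}$$

At $b=\Omega=0$, the same expression gives $\partial_b\partial_\Omega\sigma>0$, while Eq. (2) gives $\partial_b^2\sigma<0$. The reflection $l\to-l$ shows that $\sigma(-b,-\Omega)=\sigma(b,\Omega)$. By the implicit function theorem, for $\mu>0$ the zeros of $\partial_b\sigma$ near the origin form a single curve,

$$\Omega_\times=c_R\,b+O(b^3),\qquad c_R=-\frac{\partial_b^2\sigma}{\partial_b\partial_\Omega\sigma}\bigg|_{b=\Omega=0}>0 .\tag{10}$$

**Re-entrance.** Let $\mu>0$ and $\Omega>0$, with the gas normal at $b=0$. By Eq. (4), the gap $\delta=\mu_c-\mu$ first closes at a finite field $b_c$. Let $M$ be the value of $\varepsilon$ at $p=0$ in the lowest mode. That mode contributes a positive multiple of

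$$\int dp\,\frac{p^2}{(\delta+p^2/2M)^2}\propto\delta^{-1/2},$$

so $\sigma\to\infty$ as $b\uparrow b_c$. The lowest mode has $l\ge0$, hence $E_+\le\varepsilon$, and $\tilde\sigma$ diverges too.

Now fix any $b_1>0$. For all sufficiently small $\Omega>0$, Eq. (3) gives $b_c>b_1$, and Eq. (8) with continuity gives $\sigma(b_1)<\sigma(0)$. Together with Eq. (9), this shows that the conductivity first rises, then falls below its zero-field value, and finally rises without bound.

### B. Electrical conductivity of a wide cylinder

We take $R\to\infty$ at fixed

$$\omega=\tfrac12\Omega R^2,\qquad x=b\omega ,$$

in the region $-M_0<\mu<M_0-x$, with $\mu\ge0$ for $\tilde\sigma$. The quantity $x$ is the drop of the corotating electrostatic energy between the axis and the wall.

In Eq. (2), set $u=|\mathbf x|^2/R^2$. Then $\theta\to0$, $\mathbf 1_D\to1$ and $\overline{\rho^2}/R^2\to u$, so

$$\frac{Z_t(b,j\vartheta\Omega)}{A}\longrightarrow\frac{b}{4\pi\sinh bt}\int_0^1du\,e^{j\vartheta xu}.$$

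To pass to the limit in Eq. (6) and in its derivatives, fix a compact box of parameters $(b,\omega,\mu,\beta)$ in this region. Let $J_n(s)$ be the integrand of Eq. (6) after the $t$ integration, and take derivatives at fixed $s/\beta$. For large $R$ we have two estimates, both uniform in $R$ and $n$.

1. The exponent in Eq. (2) is at most $sx+s^2v^2/4t$, and its second term is absorbed by the factor $e^{-s^2/4t}$ in $d\mathcal M_n$. Each derivative brings down a polynomial in $s$, $t$, $1/t$ and $\mathcal A$. So derivatives of order $k$ obey $\|\partial^kJ_n\|\le C_ke^{Cs}$, with $C$ independent of $k$.
2. By Eq. (3), the energies $\varepsilon$ and $E_j-j\mu$ exceed some $\Delta>0$, and so does $E_j$ when $\mu\ge0$. Written as a mode sum, $J_n(s)\le ne^{-(s-\beta)\Delta}J_1(\beta)$, which decays exponentially in $s$.

The interpolation inequality [15] for supremum norms on the box reads

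$$\|\partial^iJ\|\le C_{ik}\big(\|J\|^{1-i/k}\|\partial^kJ\|^{i/k}+\|J\|\big),\qquad i<k .$$

Choosing $k$ large shows that every derivative of $J_n$ also decays exponentially in $s$. All derivatives of $\sigma$ are thus bounded uniformly in $R$. By dominated convergence and the Arzelà–Ascoli theorem, $\sigma$ converges locally uniformly, with all derivatives, to

$$\sigma_\infty=\sum_n\int d\mathcal M_n\,\frac{\sinh(n\beta\mu+\vartheta x)-\sinh(n\beta\mu)}{2\pi\vartheta\omega\,\sinh bt}.\tag{11}$$

Take $\vartheta=n\beta$ and use $1/\sinh bt=2\sum_{r\ge0}e^{-(2r+1)bt}$. Then Eq. (11) becomes

$$\sigma_\infty=\frac{q^2\tau}{4\pi^2\omega}\sum_{r\ge0}\int dp\,\frac{p^2}{\varepsilon^2}\,\big[h(\mu+x)-h(\mu)\big],\tag{12}$$

where $h(\nu)=f(\varepsilon-\nu)-f(\varepsilon+\nu)$, $\varepsilon^2=p^2+M_r^2$ and $M_r^2=m^2+(2r+1)b$. This is the static Landau-level conductivity averaged over chemical potentials in $[\mu,\mu+x]$. It justifies, for the Dirichlet problem, the level counting used in Refs. [3,4].

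### C. Reversal of the magnetoconductivity

In this subsection $b>0$ and $0\le\mu<m$.

**Existence and uniqueness.** For a decaying function $g(\varepsilon)$, integration by parts gives

$$-\int dp\,\frac{p^2}{\varepsilon^2}\,g'=\int dp\,\frac{M_r^2}{\varepsilon^3}\,g,\qquad \frac{\partial}{\partial M_r^2}\int dp\,\frac{p^2}{\varepsilon^2}\,g=-\int dp\,\frac{g}{2\varepsilon^2}.$$

Differentiating Eq. (12) at fixed $\omega$, we find $x\,\partial_b\sigma_\infty=(q^2\tau/4\pi^2)F$, where

$$F=F_++F_-,\qquad F_\pm=\pm\sum_r\int dp\,\frac{M_r^2}{\varepsilon^3}\,\varphi(a_\pm,\pm x),\tag{13}$$

$$\varphi(a,x)=(x-\eta)f(a-x)+\eta f(a),\qquad a_\pm=\varepsilon\mp\mu,\qquad\eta=\frac\varepsilon2\Big(1-\frac{m^2}{M_r^2}\Big).$$

We need two preliminary facts. First, $\mu<m$ and $M_r\le\varepsilon$ imply

$$\eta\le\frac{\varepsilon^2-\mu^2}{2\varepsilon}=\frac{a_+a_-}{a_++a_-}.\tag{14}$$

Second, $F_-<0$. The $\pi^-$ part of Eq. (11) is a positive superposition of the functions $(1-e^{-\vartheta x})/\sinh bt$. Their logarithmic derivative with respect to $\ln b$ is $\vartheta x/(e^{\vartheta x}-1)-bt\coth bt$, which is negative.

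Use units with $T=1$, and let $k(y)=y/(e^y-1)$. The identity

$$f(a-x)-f(a)=(e^x-1)\,f(a)\,[1+f(a-x)]$$

gives

$$\frac{\varphi(a,x)}{e^x-1}=f(a)\big[(a-\eta)f(a-x)-k(a-x)+k(-x)-\eta\big].$$

The $x$ derivative of this expression is

$$D(a,x)=f(a)\Big[(a-\eta)\,|f'(a-x)|+\int_{-x}^{a-x}k''(y)\,dy\Big].\tag{15}$$

The function $k''$ is even, positive and decreasing in $|y|$. This follows from

$$k''(2z)=\frac{z\coth z-1}{2\sinh^2z}=\Big(\frac{z}{\sinh z}\Big)^2\sum_{i\ge1}\frac{1}{z^2+\pi^2i^2}.$$

We claim that, for $0\le x<a_+$,

$$D(a_+,x)\ge D(a_-,-x)>0 .\tag{16}$$

Compare the two terms of Eq. (15) separately, remembering that $a_+\le a_-$.

For the first term, Eq. (14) gives $(a_+-\eta)/a_+^2\ge(a_--\eta)/a_-^2>0$. The functions $f(a)$, $|f'(a)|$ and $a^2|f'(a)|=(a/2)^2/\sinh^2(a/2)$ are all decreasing. Hence

$$f(a_+)(a_+-\eta)|f'(a_+-x)|\ge f(a_-)(a_--\eta)|f'(a_-+x)| .$$

For the second term,

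$$f(a_+)\int_{-x}^{a_+-x}k''\ \ge\ f(a_+)\int_x^{x+a_+}k''\ \ge\ f(a_-)\int_x^{x+a_-}k'' .$$

The first inequality moves the interval away from the origin. The second holds because $af(a)$ and the mean of $k''$ over $[x,x+a]$ both decrease with $a$. This proves Eq. (16).

Define $G_+=F_+/(e^x-1)$ and $G_-=F_-/(1-e^{-x})$. Equation (16) says that $G_+'\ge-G_-'>0$, and we know that $G_-<0$. Therefore

$$\frac{d}{dx}\,\frac{F}{e^x-1}=G_+'+e^{-x}G_-'-e^{-x}G_->0 .\tag{17}$$

As $x\to0$, the ratio $F/(e^x-1)$ has a negative limit, because $b/\sinh bt$ decreases with $b$. As $x\uparrow M_0-\mu$, the integral of $f(a_+-x)$ over the level $r=0$ diverges at $p=0$. Its coefficient there tends to

$$x-\eta\ \to\ \frac{M_0^2+m^2}{2M_0}-\mu>0 ,$$

so $F\to+\infty$.

It follows that $\partial_b\sigma_\infty$ has **exactly one zero** $\omega_\times(b)$ in the normal range $0\le\omega<\omega_c=(M_0-\mu)/b$. It is negative below this zero and positive above it. We write $\Omega_\times=2\omega_\times/R^2$ and $\Omega_c=2\omega_c/R^2$. The zero is simple, so by Sec. IV B it persists, and remains unique, on compact subintervals of the normal range for all sufficiently large finite $R$.

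**Universal bound.** This argument applies to both $\sigma$ and $\tilde\sigma$. Put $\alpha=n\beta\mu$ and $y=\vartheta x$. The identity

$$\cosh(\alpha+y)\tanh y-\big[\sinh(\alpha+y)-\sinh\alpha\big]=\sinh\alpha\,\Big(1-\frac1{\cosh y}\Big)\ge0$$

and Eq. (11) give

$$b\,\partial_b\sigma_\infty\ge\sum_n\int\frac{d\mathcal M_n}{\sinh bt}\;\frac{\cosh(\alpha+y)\tanh y}{2\pi\vartheta\omega}\;\big[\,y\coth y-bt\coth bt\,\big].\tag{18}$$

At fixed $n$ and $\vartheta$, let $\langle\cdot\rangle$ denote the average with weight $d\mathcal M_n/\sinh bt$. The function

$$z\coth z=1+\sum_{i\ge1}\frac{2z^2}{z^2+\pi^2i^2}$$

is increasing and concave in $z^2$. By Jensen's inequality, the bracket in Eq. (18) has a positive average whenever $\vartheta^2\omega^2>\langle t^2\rangle$.

Since $t/\sinh bt$ is decreasing, $\langle t^2\rangle$ is at most its value for the weight $d\mathcal M_n/t$. The $t$ integrals with that weight are Macdonald functions. For $\tilde\sigma$ they give

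$$\langle t^2\rangle\le\frac{s^2K_0(ms)}{4m^2K_2(ms)}<\frac{\vartheta^2}{4m^2}.$$

For $\sigma$ we also integrate over $s$, which gives

$$\langle t^2\rangle\le\frac{U(n\beta m)}{4m^4V(n\beta m)},\qquad U(z)=\int_z^\infty K_0(z')\,dz',\qquad V(z)=\int_z^\infty\frac{K_2(z')}{z'^2}\,dz' .$$

Using $K_2-K_0=2K_1/z$ and $U<K_0<K_1$, we find

$$V(z)-\frac{U(z)}{z^2}=2\int_z^\infty\frac{K_1(z')-U(z')}{z'^3}\,dz'>0 .$$

So $\langle t^2\rangle<\vartheta^2/4m^2$ in this case too. The magnetoconductivity is therefore positive throughout the normal phase whenever $\omega\ge1/2m$. In particular,

$$\boxed{\ \Omega_\times<\frac1{mR^2}\ }\qquad\text{for all }b>0,\ T>0,\ 0\le\mu<m .\tag{19}$$

**Weak and strong fields.** Write $U_n=U(n\beta m)$ and $V_n=V(n\beta m)$. Expanding Eq. (11) for $\sigma$ gives

$$\sigma_\infty=\frac{q^2\tau\beta m^3}{\pi^2}\sum_nn\Big\{V_n\cosh\alpha+\frac{n\beta\omega b}{2}V_n\sinh\alpha+\frac{b^2}{6}\Big[(n\beta\omega)^2V_n-\frac{U_n}{4m^4}\Big]\cosh\alpha\Big\}+O(b^3).$$

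Consequently,

$$\Omega_\times=\frac{bT}{3m^4R^2}\,\frac{\sum_nnU_n\cosh n\beta\mu}{\sum_nn^2V_n\sinh n\beta\mu}+O(b^3)\qquad(\mu>0),\tag{20}$$

$$\Omega_\times=\frac{T}{m^2R^2}\bigg(\frac{\sum_nnU_n}{\sum_nn^3V_n}\bigg)^{1/2}+O(b^2)\qquad(\mu=0).\tag{21}$$

Since $U(z)/V(z)\sim z^2$ at large $z$, the leading term of Eq. (21) tends to $1/(mR^2)$ as $T\to0$. The constant in Eq. (19) cannot be improved.

For $b\to\infty$, put $x=\xi\sqrt b$ with $0<\xi<1$ fixed. In Eq. (13), the higher Landau levels, the $\pi^-$ term and the term $\eta f(a_+)$ are exponentially small relative to the remaining $r=0$ term. That term is concentrated at $p=O(b^{1/4})$, where $\eta=\tfrac12\sqrt b\,[1+o(1)]$. So for $\xi\ne\tfrac12$, $F$ eventually has the sign of $\xi-\tfrac12$. By uniqueness,

$$\Omega_\times\sim\frac1{R^2\sqrt b},\qquad\frac{\Omega_\times}{\Omega_c}\to\frac12 .\tag{22}$$

**Fast rotation.** The estimates of Sec. IV B also apply when $R,\omega\to\infty$ while $x$ and $v<1$ converge, provided $\mu+x<m\sqrt{1-v^2}$. Now $b\to0$, and we differentiate with respect to $x$ at fixed $\Omega$. Equation (2) gives

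$$\sigma\to\sum_n\int\frac{d\mathcal M_n}{2\pi t}\int_0^1du\,\cosh(n\beta\mu+\vartheta xu)\,e^{\vartheta^2v^2u/4t}.$$

The $x$ derivative is positive when $\mu+x>0$. Since $\partial_b=\omega\,\partial_x$, the enhancement continues to rim velocities of order one.

### D. Thermal conductivity, Seebeck coefficient and Lorenz number

Define

$$\mathcal L_j^{(i)}=\int d\chi\,\frac{p^2}{\varepsilon^2}(E_j-j\mu)^if_j(1+f_j),\qquad P_j=\int d\chi\,\frac{p^2}{\varepsilon}f_j ,$$

where $j=0$ denotes $\pi^0$, for which $b$ is set to zero. We follow Ref. [8] in measuring the heat carried by a charged pion from the enthalpy per particle, but use the velocity $p/\varepsilon$ and the thermodynamic enthalpy. That enthalpy is $j\mu+g_j$, with $g_j=T\partial_TP_j/(j\,\partial_\mu P_j)$. With $g_0=0$,

$$\kappa=\tau\beta^2\sum_{j=0,\pm}\big[\mathcal L_j^{(2)}-2g_j\mathcal L_j^{(1)}+g_j^2\mathcal L_j^{(0)}\big],\qquad S=\frac{\sum_{j=\pm}j\big[\mathcal L_j^{(1)}-g_j\mathcal L_j^{(0)}\big]}{qT\sum_{j=\pm}\mathcal L_j^{(0)}} .$$

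The Lorenz number is $\kappa/(\sigma T)$.

The moment $\mathcal L_j^{(i)}$ is obtained from the series for $\mathcal L_j^{(0)}$ by dividing its $n$th term by $n^i$ and applying $(-\partial_\beta)^i$. The pressure $P_j$ is built from $J_n(n\beta)$. Section IV B therefore covers all these integrals.

Each integral converges to its static Landau-level value averaged over $[\mu,\mu+b\omega]$. At fixed midpoint $\bar\mu=\mu+b\omega/2$, this average is even in $b$. So if $X$ is any of $\sigma$, $\kappa$, $S$ and the Lorenz number, and $X_0(\mu)$ is its value at $b=\Omega=0$, then

$$X_\infty=X_0\big(\mu+\tfrac14eB\,\Omega R^2\big)+O(b^2).\tag{23}$$

The net charge density is likewise even in $b$ at fixed $\bar\mu$, and it is odd and strictly increasing in $\bar\mu$. At fixed net charge, $\bar\mu$ is therefore even in $b$, and the term linear in $B$ disappears from all four coefficients.

A neutral gas has $\bar\mu=0$, which is the condition $\mu=-N\Omega/2$ of Ref. [4]. Equation (12) then gives

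$$\sigma_\infty^{\rm neutral}(b,\omega)=\sigma_\infty(b,\omega/2)\big|_{\mu=0}.\tag{24}$$

## V. RESULTS AND DISCUSSION

**At every radius.** The following statements hold for Eq. (5) and also for the conductivity formula of Ref. [8].

1. The absence of $\pi^-$ condensation holds for all $B$, $R$, $\mu\ge0$ and $\Omega R\le1$, by Eq. (3).
2. The static conductivity decreases strictly with $B$. The $\pi^-$ contribution does so at every angular velocity, so any enhancement comes from $\pi^+$ alone, by Eq. (8).
3. For $\mu>0$, no minimum angular velocity is needed for enhancement. The reversal curve starts at the origin and is linear in $B$ there, by Eqs. (9) and (10).
4. For $\mu>0$ and slow rotation, the field dependence reverses at least twice.

**In a wide cylinder.** For every $B>0$, $T>0$ and $0\le\mu<m$, there is exactly one reversal velocity. It is the root of $F$ in Eq. (13), it obeys the sharp bound (19), and its limits are Eqs. (20)–(22).

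For $\mu>0$, the continuous curve $\Omega_\times(B)$ tends to zero at both weak and strong field. It therefore has a maximum $\Omega_*<1/(mR^2)$. For $\Omega>\Omega_*$, the conductivity increases with $B$ throughout the normal phase. For $0<\Omega<\Omega_*$, it is re-entrant. The natural scale of the reversal is thus one quantum of angular momentum for a pion at the wall, $m\Omega R^2\sim\hbar$.

**Comparison with the numerical study.** Equation (23) accounts for the nearly linear field dependence reported in Ref. [8]. It also explains why $\sigma$, $\kappa$ and $|S|$ behave alike there: at weak field, each responds to $B$ as it responds to $\mu$.

At $\mu=0$, Eq. (23) gives $S=\tfrac14eB\,\Omega R^2\,\partial_\mu S_0+O(b^2)$. A Seebeck effect at zero chemical potential therefore needs both rotation and a field. At $B=\mu=0$ it vanishes for every $R$ and $\Omega$, because $\pi^+$ and $\pi^-$ then have the same spectrum.

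The linear enhancement in a wide cylinder requires charge exchange with a reservoir, and it is absent at fixed net charge. By Eq. (24), a neutral gas still has a unique reversal. It lies at exactly twice the $\mu=0$ value, and hence below $2/(mR^2)$.

**Scope.** Equation (19) and the global uniqueness of the reversal are established in the wide-cylinder limit. Uniqueness is proved for Eq. (5), not for $\tilde\sigma$. For $R=50\ \mathrm{GeV}^{-1}$, the scale $1/(mR^2)\approx0.003$ GeV lies inside the range studied in Ref. [8]. However, $mR\approx7$ there, and we have not bounded the wall corrections to Eq. (19). Statements 1–4 need no such correction.

The divergence at $b_c$ belongs to the free-quasiparticle model. It has the same infrared origin as the density divergence in Ref. [6], and interactions must be included close to that point.

## VI. CONCLUSION AND OUTLOOK

Writing the conductivity as a positive superposition of heat traces turns the competition between field and rotation into a problem that can be solved without numerics. At any radius, it gives the sign of the static response at all fields, the sign of the rotating response at weak field, and re-entrance. In a wide cylinder, it gives a unique reversal curve with the optimal bound $\Omega_\times<1/(m_\pi R^2)$.

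Three extensions remain open: global uniqueness of the reversal at small radius, a collision term beyond the relaxation time approximation, and screening of the corotating electric field [5], which would change the potential drop that drives the enhancement.
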